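\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{Sum-free subsets of integers, by way of the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eberhard, Green and Manners that there
are sets of $n$ positive integers in which every subset with more than
$\frac13 n+o(n)$ elements contains distinct $x,y,z$ with $x+y=z$. The proof uses
inclusion--exclusion, the pigeonhole principle, compactness and Fatou's lemma,
and no theorem from additive combinatorics.
\end{abstract}

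\maketitle

\section{Introduction}\label{sec1}

A set is \emph{sum-free} if it contains no solution to $x+y=z$. In 1965
Erd\H{o}s \cite{erdos} observed that any $n$ nonzero integers include at least
$\frac13 n$ which form a sum-free set: multiply by a random real number, and keep
the elements whose products have fractional part in $(\frac13,\frac23)$.

Write $f(n)$ for the best bound which can replace $\frac13 n$ here. Alon and
Kleitman \cite{ak} showed that $f(n)\geq\frac13(n+1)$, and Bourgain
\cite{bourgain} that $f(n)\geq\frac13(n+2)$ for $n\geq3$. Bedert \cite{bedert}
obtained $f(n)\geq\frac13 n+c\log\log n$, and a recent preprint of Han and Zhong
\cite{hz} replaces $\log\log n$ by $\sqrt{\log n}$.

Upper bounds first came from particular small sets, such as the one with which
Lewko \cite{lewko} proved $f(n)\leq\frac{11}{28}n+o(n)$. Eberhard, Green and
Manners \cite{egm} then showed that the constant $\frac13$ is correct, even if
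solutions with $x=y$ are tolerated. Call a set $S$ of positive numbers
\emph{weakly sum-free} if $x+y\notin S$ whenever $x,y$ are distinct elements of
$S$. Every sum-free set of positive numbers has this property.

\begin{theorem}[Eberhard, Green and Manners]\label{main}
For each $n$ there is a set of $n$ positive integers all of whose weakly
sum-free subsets have size at most $\frac13 n+o(n)$.
\end{theorem}

The proof in \cite{egm} applies the arithmetic regularity lemma twice, and
passes through a structure theorem for sets of doubling less than $4$. Eberhard
\cite{eberhard} found a much shorter argument for sum-free sets, which extends
to the equation $x_1+\dots+x_k=y$. It reduces the problem to a theorem of
{\L}uczak and Schoen \cite{ls}: a sum-free set of positive integers with upper
density greater than $\frac13$ lies in a periodic sum-free set. The proof of that
theorem given in \cite{eberhard}, which follows \cite{ls}, uses Szemer\'edi's
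theorem. Recently Zhang \cite{zhang} obtained the quantitative bound
$f(n)\leq\frac13 n+O(n/\log n)$ by a longer argument, using stability theorems
for sumsets and hypergraph containers. A continuous analogue of the problem has
been settled by Franchi, Gowers and Yip \cite{fgy}.

In this note we prove Theorem \ref{main} from scratch. We keep Eberhard's
reduction to a statement about infinite sets, but carry it out in $\Q$, where
there are no periodic examples to classify. What then remains can be proved in
under a page, with the pigeonhole principle in place of Szemer\'edi's theorem.
Like \cite{egm}, we give no explicit bound for the $o(n)$ term.

\section{Overview of the proof}\label{sec2}

The proof has two parts. In Section \ref{sec3} we suppose that a large box of
products of primes has a weakly sum-free subset of relative size $\delta$.
Dividing by a random element of the box and passing to a limit, we obtain a
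weakly sum-free set of rationals with upper density at least $\delta$. The
boxes, the random dilation and the use of Fatou's lemma all come from
\cite[Section 3]{eberhard}.

In Section \ref{sec4} we show that a weakly sum-free set $S$ of rationals cannot
have density $\alpha>\frac13$. If it did, any two translates of $S$ which met at
all would overlap in density at least $3\alpha-1$. This allows us to enlarge a
union of translates of $S$, gaining $3\alpha-1$ in density, while keeping many
other translates essentially disjoint from it. Because $\Q$ is divisible, the
step can be repeated for ever, which is absurd.

This second part is our contribution, but its ingredients have precedents. The
overlap bound is a version of the known fact that, in a maximal triangle-free
graph with minimum degree $\alpha n$, nonadjacent vertices have at least
$(3\alpha-1)n$ common neighbours; see \cite{lssx} for the consequences of such
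bounds. {\L}uczak and Schoen also argue with nearly disjoint translates, and
they too follow a progression until it leaves a set defined by differences.
Finally, enlarging one set by a translate while shrinking another is in the
spirit of the transforms of Dyson and Kemperman \cite{dyson,kemperman}.

\medskip
\emph{Notation.} We measure subsets of $\Q$ using the progressions
\[
 I_N=\{j/N! : 1\leq j\leq N\cdot N!\},\qquad \mu_N(E)=\frac{|E\cap I_N|}{|I_N|}.
\]
If $N!\,t\in\Z$ then $I_N-t$ has at most $|t|N!$ points outside $I_N$. Hence, for
any fixed $E\subset\Q$ and $t\in\Q$,
\begin{equation}\label{invariance}
 \mu_N(E+t)=\mu_N(E)+o(1)\qquad\text{as }N\to\infty.
\end{equation}

\section{The main argument}\label{sec3}

Here we deduce Theorem \ref{main} from the following proposition, which is
proved in Section \ref{sec4}.

\begin{proposition}\label{rational}
If $S\subset\Q_{>0}$ is weakly sum-free then
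$\limsup_{N\to\infty}\mu_N(S)\leq\frac13$.
\end{proposition}

Let $p_1,p_2,\dots$ be the primes, and put
\[
 F_m=\{p_1^{e_1}\cdots p_m^{e_m} : 0\leq e_1,\dots,e_m<m\}.
\]
Multiplication by a fixed positive rational $r=\prod p_i^{c_i}$ shifts each
exponent $e_i$ by $c_i$. Thus for large $m$ we have
\begin{equation}\label{folner}
 |F_m\setminus rF_m|\leq\frac{\sum_i|c_i|}{m}\,|F_m|=o(|F_m|).
\end{equation}

\begin{theorem}\label{box}
Every weakly sum-free subset of $F_m$ has size at most $(\frac13+o(1))|F_m|$ as
$m\to\infty$.
\end{theorem}

\begin{proof}
Suppose that, for infinitely many $m$, there is a weakly sum-free
$B_m\subset F_m$ with $|B_m|\geq\delta|F_m|$. We must show that
$\delta\leq\frac13$. For each such $m$ choose $x\in F_m$ uniformly at random and
let $S_m=x^{-1}B_m$, a random weakly sum-free subset of $\Q_{>0}$. By
\eqref{folner}, for each fixed $r\in\Q_{>0}$,
\[
 \P(r\in S_m)=\P(rx\in B_m)=\frac{|B_m\cap rF_m|}{|F_m|}\geq\delta-o(1).
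\]

The weakly sum-free sets form a closed subset $\Omega$ of the product space
$\{0,1\}^{\Q_{>0}}$, since any failure of the property is witnessed by three
coordinates. So $\Omega$ is compact and metrisable, and some subsequence of the
laws of the $S_m$ converges weakly to a probability measure on $\Omega$. Let $S$
be a random set with this limiting law. The function $S\mapsto 1_S(r)$ is
continuous on $\Omega$, so $\P(r\in S)\geq\delta$ for every $r\in\Q_{>0}$.
Averaging over $r\in I_N$ gives $\E\,\mu_N(S)\geq\delta$ for every $N$. Now
Fatou's lemma, applied to $1-\mu_N(S)$, and Proposition \ref{rational} give
\[
 \delta\leq\limsup_{N\to\infty}\E\,\mu_N(S)
 \leq\E\limsup_{N\to\infty}\mu_N(S)\leq\tfrac13.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\eps>0$, fix $m$ so that $F=F_m$ has no weakly sum-free subset larger than
$(\frac13+\eps)|F|$. Let $P=p_1\cdots p_m$. The dilates $(1+iP)F$, $i\geq0$, are
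pairwise disjoint, because $1+iP$ is the largest divisor coprime to $P$ of each
element of the $i$th dilate. Form a set $A$ of size $n$ from the first
$\lfloor n/|F|\rfloor$ dilates and part of the next. A weakly sum-free subset of
$A$ occupies a proportion at most $\frac13+\eps$ of each complete dilate, so its
size is at most $(\frac13+\eps)n+|F|$. This is at most $(\frac13+2\eps)n$ for all
$n\geq|F|/\eps$, and $\eps$ was arbitrary.
\end{proof}

\section{Sum-free sets of rationals}\label{sec4}

We now prove Proposition \ref{rational}. Suppose it fails for $S$. Then there is
a sequence of values of $N$ along which $\mu_N(S)\to\alpha>\frac13$. Throughout
this section $N$ tends to infinity along that sequence, with all sets held fixed.
Put $\eta=3\alpha-1>0$.

Say that $E\subset\Q$ is \emph{null} if $\mu_N(E)\to0$. Finite sets are null, as
are subsets, finite unions and, by \eqref{invariance}, translates of null sets.
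Since $S$ is weakly sum-free,
\begin{equation}\label{disjoint}
 S\cap(S+a)\subset\{2a\}\qquad\text{for every }a\in S.
\end{equation}

The first lemma is where the constant $\frac13$ enters.

\begin{lemma}\label{overlap}
Let $x,y\in\Q$. If $S+x$ and $S+y$ have a point in common, then
\[
 \mu_N\big((S+x)\cap(S+y)\big)\geq\eta-o(1).
\]
\end{lemma}

\begin{proof}
Let $z$ be a common point. Then $z-x$ and $z-y$ lie in $S$, so by
\eqref{disjoint} the set $S+z$ meets each of $S+x$ and $S+y$ in at most one
point. By inclusion--exclusion and \eqref{invariance},
\[
 1\geq\mu_N\big((S+x)\cup(S+y)\cup(S+z)\big)
 =3\alpha-\mu_N\big((S+x)\cap(S+y)\big)+o(1).\qedhere
\]
\end{proof}

The second is where we use the divisibility of $\Q$.

\begin{lemma}\label{shift}
Let $Y$ be a proper subset of $\Q$ which is not null. Then there are $h\in\Q$
and $y\in Y$ such that $Y\cap(Y-h)$ is not null and $y+h\notin Y$.
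\end{lemma}

\begin{proof}
Choose $u\in Y$, $v\in\Q\setminus Y$ and an integer $k$ with
$k\limsup\mu_N(Y)>1$. Put $t=(v-u)/k!$. If the $k$ translates
$Y-t,\dots,Y-kt$ had pairwise null intersections, then \eqref{invariance} would
give $k\mu_N(Y)\leq1+o(1)$, contrary to the choice of $k$. So $Y\cap(Y-jt)$ is
not null for some $1\leq j<k$. Take $h=jt$. As $k!/j$ is a positive integer, the
progression $u,u+h,u+2h,\dots$ reaches $v$. It therefore has a term $y\in Y$
whose successor is not in $Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rational}]
For $U\subset\Q$ write
\[
 Y(U)=\{y\in\Q : (S+y)\cap U\text{ is null}\}.
\]
Call $U$ \emph{good} if it is a nonempty finite union of translates of $S$ and
$Y(U)$ is not null. The set $S$ is good, since $S\subset Y(S)$ by
\eqref{disjoint}. We claim that for every good $U$ there is a good $U'$ with
\begin{equation}\label{increment}
 \mu_N(U')\geq\mu_N(U)+\eta-o(1).
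\end{equation}
Applying this a fixed number of times greater than $1/\eta$ produces a set whose
$\mu_N$-measure exceeds $1$ for large $N$, the desired contradiction.

To prove the claim, let $U$ be good and put $Y=Y(U)$. Then $Y\neq\Q$, because
$x\notin Y$ whenever $S+x\subset U$. Take $h$ and $y$ from Lemma \ref{shift}, and
set
\[
 U'=U\cup(U-h).
\]
We have $Y(U-h)=Y-h$, so $Y(U')=Y\cap(Y-h)$, and $U'$ is good.

Since $y+h\notin Y$, the set $S+y$ meets $U-h$. It therefore meets one of the
translates $S+x$ of which $U-h$ is composed. Let $E=(S+x)\cap(S+y)$. Then
$E\subset U'$, and $\mu_N(E)\geq\eta-o(1)$ by Lemma \ref{overlap}. On the other
hand $E\cap U$ is null, because $y\in Y$. This proves \eqref{increment}, and with
it Proposition \ref{rational} and Theorem \ref{main}.
\end{proof}

\section{More on the sets constructed}\label{sec5}

We close with two remarks, neither of which is needed above.

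\begin{enumerate}
\item The only property of $F_m$ used in Theorem \ref{box} is that
$|F_m\setminus rF_m|=o(|F_m|)$ for each $r\in\Q_{>0}$. The theorem therefore holds
for every multiplicative F{\o}lner sequence, as Eberhard \cite{eberhard} proved
for sum-free subsets.

\item The argument of \cite{egm} also shows that large subsets contain
$\gg_\eps n^2$ solutions to $x+y=z$. This can be recovered from Green's removal
lemma \cite{green}, which states that for each $\gamma>0$ there is $c>0$ such
that a subset of $\{1,\dots,M\}$ with at most $cM^2$ solutions can be made
sum-free by deleting at most $\gamma M$ elements. Indeed, the set $A$ of Section
\ref{sec3} lies in $\{1,\dots,Cn\}$ for an integer $C=C(\eps)$. For large $n$, a
subset of $A$ of size at least $(\frac13+4\eps)n$ cannot be made sum-free by
deleting at most $\eps n$ elements. Taking $M=Cn$ and $\gamma=\eps/C$, we see that
it contains $\gg_\eps n^2$ solutions, at most $n$ of which have $x=y$.
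\end{enumerate}

\begin{thebibliography}{LSSX24}

\bibitem[AK90]{ak} N. Alon and D. J. Kleitman, \emph{Sum-free subsets}, in A
tribute to Paul Erd\H{o}s, Cambridge Univ. Press, 1990, 13--26.

\bibitem[Bed25]{bedert} B. Bedert, \emph{Large sum-free subsets of sets of
integers via $L^1$-estimates for trigonometric series}, arXiv:2502.08624.

\bibitem[Bou97]{bourgain} J. Bourgain, \emph{Estimates related to sumfree subsets
of sets of integers}, Israel J. Math. \textbf{97} (1997), 71--92.

\bibitem[Dys45]{dyson} F. J. Dyson, \emph{A theorem on the densities of sets of
integers}, J. London Math. Soc. \textbf{20} (1945), 8--14.

\bibitem[Ebe15]{eberhard} S. Eberhard, \emph{F{\o}lner sequences and sum-free
sets}, Bull. Lond. Math. Soc. \textbf{47} (2015), 21--28; arXiv:1401.6390.

\bibitem[EGM14]{egm} S. Eberhard, B. Green and F. Manners, \emph{Sets of integers
with no large sum-free subset}, Ann. of Math. (2) \textbf{180} (2014), 621--652.

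\bibitem[Erd65]{erdos} P. Erd\H{o}s, \emph{Extremal problems in number theory},
Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 181--189.

\bibitem[FGY26]{fgy} L. Franchi, W. T. Gowers and F. Yip, \emph{Product-free
subsets of $(0,1)$}, arXiv:2607.06073.

\bibitem[Gre05]{green} B. Green, \emph{A Szemer\'edi-type regularity lemma in
abelian groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005),
340--376.

\bibitem[HZ26]{hz} D. Han and Q. Zhong, \emph{The lower bound for sum-free
subsets of sets of integers}, arXiv:2611.38923.

\bibitem[Kem56]{kemperman} J. H. B. Kemperman, \emph{On complexes in a
semigroup}, Indag. Math. \textbf{18} (1956), 247--254.

\bibitem[Lew10]{lewko} M. Lewko, \emph{An improved upper bound for the sum-free
subset constant}, J. Integer Seq. \textbf{13} (2010), Article 10.8.3.

\bibitem[LSSX24]{lssx} H. Liu, C. Shangguan, J. Skokan and Z. Xu, \emph{Beyond
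chromatic threshold via the $(p,q)$-theorem, and a sharp blow-up phenomenon},
arXiv:2403.17910.

\bibitem[{\L}S97]{ls} T. {\L}uczak and T. Schoen, \emph{On infinite sum-free sets
of natural numbers}, J. Number Theory \textbf{66} (1997), 211--224.

\bibitem[Zha26]{zhang} X. Zhang, \emph{A logarithmic saving in the sum-free
subset problem}, arXiv:2611.31828.

\end{thebibliography}

\end{document}
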